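\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[Order-detection beyond distance one]{Order-detection beyond distance one and surgery on winding number one satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two criteria for a slope at arbitrary distance from the longitude of an integer homology solid torus to be order-detected. One uses a singular orbit of a pseudo-Anosov flow, and the other the Alexander polynomial of a fibration. As an application, let $K$ be a fibred satellite knot of winding number one with fractional Dehn twist coefficient $c\neq0$. Then $r$-surgery on $K$ has left-orderable fundamental group for every rational $r$ with $|r-1/c|>2$, as the $L$-space conjecture predicts.
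\end{abstract}

\maketitle

\section{Introduction}

Say that a closed, connected, orientable, irreducible $3$-manifold is $LO$ when its fundamental group is non-trivial and left-orderable. According to the $L$-space conjecture \cite{BGW,Ju}, this happens exactly when the manifold is not a Heegaard Floer $L$-space, and exactly when it has a co-oriented taut foliation.

Boyer, Gordon and Hu studied the conjecture for surgeries $K(r)$ on a satellite knot $K=P(K_0)$ in \cite{BGH2}. Their main tool is the theorem that every slope at distance one from the longitude of an integer homology solid torus is $LO$-detected \cite{BGH1}. It settles left-orderability for patterns of winding number zero and for composite knots.

Winding number one is different. No rational surgery on such a satellite is an $L$-space \cite{BM}, so all of them should be $LO$. The argument of \cite[\S3.1]{BGH2} proves this for the slopes $p/(mp\pm1)$, a set which contains only finitely many non-integers outside $[-3/2,3/2]$ and no interval. To treat $K(p/q)$ for an arbitrary companion, one would like to detect a slope at distance $q$ from the longitude of the surgered solid torus $P(p/q)$. We do this in two settings. Our main application is the following.

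\begin{customthm}{\ref{thm: main}}
Let $K$ be a fibred satellite knot with a pattern of winding number $1$, and suppose that its monodromy has fractional Dehn twist coefficient $c\neq0$. Then $K(r)$ is $LO$ for every $r\in\Q$ with $|r-1/c|>2$.
\end{customthm}

Only a flow on the exterior of the pattern is needed, and the companion can be any non-trivial knot.

\begin{customthm}{\ref{thm: sat flow}}
Let $K=P(K_0)$, where $P$ has winding number $1$. Suppose that the interior of the exterior of $P$ carries a pseudo-Anosov flow whose degeneracy locus on the boundary of the exterior of $K$ is not meridional. Then this locus is a single curve of integer slope $d$, and $K(r)$ is $LO$ for every $r\in\Q$ with $|r-d|>2$.
\end{customthm}

For example, the hypothesis holds if the link formed by the pattern and its axis is hyperbolic and can be oriented to be fibred and strongly quasipositive; see \cite[\S1]{BGH3}. Both theorems come from a detection result.

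\begin{customthm}{\ref{thm: flow}}
Let $M$ be an integer homology solid torus whose interior carries a pseudo-Anosov flow. Suppose that some closed orbit generates $H_1(M)$ and has $n$ stable prongs, which its return map permutes transitively. Then every slope $\alpha$ with $0<\Delta(\alpha,\lambda_M)<n/2$ is $LO$-detected.
\end{customthm}

The proof starts from the idea of changing the circular order of the prongs at a singular orbit. This is the flipping of Calegari and Dunfield \cite{CD}, extended to recalibration in \cite{BGH3}. We calculate its effect on the Euler number. The Euler number we need may call for a new ``order'' in which several prongs occupy the same position, so that there is no circle action to lift. We show that there is still an action on a line, because the ties can be broken differently on different sheets of the universal cover.

Our second criterion does not involve flows.

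\begin{customthm}{\ref{thm: alex}}
Let $M$ be an integer homology solid torus which fibres with genus $g$ fibre and monodromy $\varphi$. Let $q\geq1$ and suppose that $\det(I-x\varphi_*)\equiv\pm x^h \pmod{x^q-1}$ for some $h\ge0$. Then every slope at distance $q$ from $\lambda_M$ is $LO$-detected, except possibly when $\det(I-\varphi_*)=-1$ and $q<g\leq2q$.
\end{customthm}

Here the action comes from a Lefschetz number on a space of $PSL_2(\R)$-representations of the fibre group. The fixed point argument is due to Brumfiel \cite{Br}. The calculation is an elementary counterpart of Hitchin's description of character varieties by symmetric products \cite{Hi}. Culler and Dunfield \cite{CuD} had earlier obtained orderable fillings from roots of the Alexander polynomial by other means. The Torres formula gives the required congruence for every $P(p/q)$, and so we obtain:

\begin{customthm}{\ref{thm: sat fibred}}
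Let $K=P(K_0)$, where $P$ has winding number $1$. Suppose that $P(p/q)$ fibres, with genus $g$ fibre and monodromy $\varphi$. Then $K(p/q)$ is $LO$, except possibly when $\det(I-\varphi_*)=-1$ and $q<g\leq2q$.
\end{customthm}

These results fall short of the full prediction for winding number one. Theorem \ref{thm: sat flow} leaves an interval of length four, and says nothing about a pattern all of whose flows have meridional degeneracy locus. Theorem \ref{thm: sat fibred} reaches only some of the remaining slopes. We prove nothing about taut foliations.

\subsection*{Organisation of the paper}
Section \ref{sec: prelim} collects what we need about detection and satellites. The two detection criteria are proved in Sections \ref{sec: flow} and \ref{sec: alex}, and applied in Section \ref{sec: sat}. The Euler number calculation used in Section \ref{sec: flow} is in the Appendix.

\section{Preliminaries}\label{sec: prelim}

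\subsection{Order-detection and gluing}
A \emph{knot manifold} is a compact, connected, orientable, irreducible $3$-manifold whose boundary is an incompressible torus. By an \emph{integer homology solid torus} we mean a knot manifold $M$ with $H_1(M)\cong\Z$. We write $G=\pi_1(M)$ and $\Pi=\pi_1(\partial M)$, and fix a basis $\mu_M,\lambda_M$ of $\Pi$ with $\lambda_M$ null-homologous in $M$. The group $G$ is left-orderable \cite[Theorem 1.1]{BRW}. The distance between slopes is $\Delta(\alpha,\beta)=|\alpha\cdot\beta|$.

A left-order on $G$ determines a line in $\Pi\otimes\R$ separating positive from negative elements of $\Pi$. A slope is \emph{$LO$-detected} if it spans the line determined by each conjugate of some left-order \cite{BC}. By \cite[Theorem 1.4]{BC}, this agrees with the definition used in \cite{BGH2}.

\begin{thm}[{\cite[Theorem 1.3]{BC}}]\label{thm: glue}
If two knot manifolds are glued so that an $LO$-detected slope of one is identified with an $LO$-detected slope of the other, the result is $LO$.
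\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BGH1}}]\label{thm: meridian}
The meridian of a non-trivial knot in $S^3$ is $LO$-detected in its exterior.
\end{thm}

\begin{lemma}\label{lem: action}
Let $G$ act by order-preserving bijections on a totally ordered set $\Omega$. Suppose that $\Pi$ preserves a subset which is order-isomorphic to $\Z$ and unbounded above and below in $\Omega$, and translates it by a non-zero homomorphism $\tau:\Pi\to\Z$. Then the slope generating $\ker\tau$ is $LO$-detected.
\end{lemma}

\begin{proof}
Write the subset as $\{o_i\}_{i\in\Z}$. Each $\omega\in\Omega$ satisfies $o_i\leq\omega<o_{i+1}$ for some $i$. So if $\tau(\eta)>0$, then $\eta\omega\geq o_{i+1}>\omega$. Order $G$ by comparing images of $o_0$, using any left-order on the stabiliser of $o_0$ to break ties. Every conjugate of every $\eta$ with $\tau(\eta)>0$ is positive, which proves the lemma.
\end{proof}

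In both applications, $e=\tau(\lambda_M)$ will be a non-zero multiple of $q=\Delta(\alpha,\lambda_M)$, and we shall be free to prescribe the integer $\tau(\mu_M)$. If $\alpha=q\mu_M+b\lambda_M$, we obtain $\tau(\alpha)=0$ by taking
\begin{equation}\label{eq: twist}
\tau(\mu_M)=-be/q.
\end{equation}

\subsection{Satellite knots of winding number one}
Let $K=P(K_0)$. As usual, $K_0$ is non-trivial, and $P$ is neither a core of its solid torus nor contained in a ball. Let $X$ be the exterior of $P$ in the solid torus. Write $\mu,\lambda$ and $\mu_0,\lambda_0$ for the meridians and longitudes of $K$ and $K_0$; they lie on the two components of $\partial X$. For $r=p/q$, in lowest terms with $q\geq1$, let $P(r)$ be the filling of $X$ along $p\mu+q\lambda$. Then $K(r)$ is the union of $P(r)$ and the exterior of $K_0$.

\begin{lemma}\label{lem: sat}
Suppose that $P$ has winding number $1$.
\begin{enumerate}
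\item $P(r)$ is an integer homology solid torus. The core of the filling generates its first homology, and $\Delta(\mu_0,\lambda_{P(r)})=q$.
\item The Alexander polynomial of $P(r)$ is congruent to some $\pm x^h$ modulo $x^q-1$.
\item If $\mu_0$ is $LO$-detected in $P(r)$, then $K(r)$ is $LO$.
\end{enumerate}
\end{lemma}

\begin{proof}
By results of Gabai and Scharlemann, $P(r)$ is irreducible with incompressible boundary; see \cite[\S2.4]{BGH2}. The group $H_1(X)$ is free on $\mu=\mu_0$ and $\lambda=\lambda_0$, and (1) follows.

View $X$ as the exterior of the link in $S^3$ formed by $P$ and its unknotted axis. Let $\Delta_X(s,y)$ be its Alexander polynomial, with $s$ and $y$ corresponding to $\mu$ and $\lambda_0$. The linking number is $1$, so the Torres formula \cite{To} shows that $\Delta_X(1,y)$ is a monomial up to sign. The core of the filling generates $H_1(P(r))$, so the gluing formula for torsion \cite{Tu} shows that the Alexander polynomial of $P(r)$ is $\Delta_X(x^q,x^{-p})$, up to a unit. This gives (2). Part (3) follows from Theorems \ref{thm: glue} and \ref{thm: meridian}.
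\end{proof}

\subsection{Pseudo-Anosov flows}
We follow the conventions of \cite[\S2]{BGH3}. In particular, at each end of the interior of a manifold with torus boundary, a pseudo-Anosov flow is modelled on a neighbourhood of a closed orbit with that orbit removed. The stable prongs there cut out the \emph{degeneracy locus} $\delta$. If $|\beta\cdot\delta|\geq2$, the flow extends over the $\beta$-filling, and the core is a closed orbit with $|\beta\cdot\delta|$ prongs \cite{Fr}. The orbits of its return map on these prongs correspond to the components of $\delta$.

For a pseudo-Anosov flow on a closed orientable manifold, the universal cover is an $\R$-bundle over the orbit space, which is a plane \cite[Proposition 4.2]{FM}. The fundamental group acts on this plane, preserving its orientation and its singular stable and unstable foliations. We use the following standard facts; see \cite{Fe,FM}. The singular points form a closed discrete set, and each leaf contains at most one of them. Half-leaves are properly embedded rays. A stable leaf and an unstable leaf meet at most once.

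\section{Detection from a singular orbit}\label{sec: flow}

\begin{thm}\label{thm: flow}
Let $M$ be an integer homology solid torus whose interior carries a pseudo-Anosov flow. Suppose that some closed orbit generates $H_1(M)$ and has $n$ stable prongs, which its return map permutes transitively. Then every slope $\alpha$ with $0<\Delta(\alpha,\lambda_M)<n/2$ is $LO$-detected.
\end{thm}

Call the orbit $\gamma$. We may assume that $n\geq3$.

\subsection{The orbit space}
Fill $M$ along a slope which meets the degeneracy locus at least three times. The orbit space $\cO$ of the flow on the interior of $\widetilde M$ is obtained from the orbit space of the filled manifold by deleting the lifts of the new core and taking the universal cover. So $\cO$ is an oriented plane on which $G$ acts.

Let $\cX=G/\Pi$ be the set of components of $\partial\widetilde M$, which we call \emph{cusps}. Each cusp is represented in $\cO$ by nested, properly embedded, closed half-planes, which cover small punctured discs about a deleted point. A finite family of disjoint, properly embedded, closed half-planes in $\cO$ has a natural circular order, which we call \emph{planar}.

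Let $\cV\subset\cO$ be the set of lifts of $\gamma$. It is a single $G$-orbit, and the stabiliser of a point of $\cV$ is generated by a conjugate of $\gamma$. The stable leaf of $v\in\cV$, called its \emph{star}, cuts $\cO$ into $n$ \emph{sectors}, which we number anticlockwise by $\Z/n$. Each cusp, and the star of each other point of $\cV$, lies in a single sector of $v$.

Any two elements of $\cX\cup\cV$ can be joined by a \emph{polygonal path}. Such a path leaves and reaches its ends along stable prongs. In between, it consists of finitely many compact stable and unstable segments which miss the singular points, and the stable ones lie in no star.

\begin{lemma}\label{lem: finite}
A finite union of polygonal paths meets two different prongs of $v$ for only finitely many $v\in\cV$.
\end{lemma}

\begin{proof}
Ignore the ends of the paths. An unstable segment meets a star at most once, and so does the union of two intersecting unstable segments. It therefore suffices to consider two disjoint unstable segments $\sigma,\sigma'$.

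Suppose that they meet different prongs of each of $v_1,v_2,v_3$. Then they are joined by three disjoint stable arcs, one through each $v_i$. One of these arcs, say the one through $v_2$, lies in the compact disc bounded by the other two and by subarcs of $\sigma$ and $\sigma'$. A third prong of $v_2$ must leave this disc. But it can neither meet another star nor meet $\sigma$ or $\sigma'$ a second time. So there are at most two such points for each pair $\sigma,\sigma'$.
\end{proof}

Let $Y\subset\cX$ and $V\subset\cV$ be finite, with $Y\ne\emptyset$. Call the pair $(Y,V)$ \emph{closed} if, for every $v\notin V$, the set $Y\cup V$ lies in the union of two adjacent sectors of $v$.

\begin{lemma}\label{lem: closed}
Every pair is contained in a closed pair.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: finite}, only finitely many $v\notin V$ violate the condition. Add them to $V$. Let $v$ be an added point and $v'$ a point outside the enlarged set. Some element of the original set $Y\cup V$ lies in a sector of $v$ which does not contain $v'$. That element and $v$ lie in the same sector of $v'$. Hence $v'$ still satisfies the condition.
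\end{proof}

\subsection{Splicing lines}
A \emph{line over} a finite set $E$ is an ordered set $L\cong\Z$ with a map to $E$ whose fibres $L_s$ are all unbounded above and below. The universal cover of a circular order on $E$ is an example. We call such lines \emph{periodic}.

Let $L,L'$ be lines over $E\ni s$ and $E'\ni s'$. An \emph{interlacing} of $L_s$ and $L'_{s'}$ is a total order on their disjoint union which extends both orders and in which the two sets alternate. Given one, replace each element of $L_s$ by the block of $L'$ lying strictly between its two neighbours in $L'_{s'}$. This block may be empty. The result is a line over $(E\setminus s)\sqcup(E'\setminus s')$, called the \emph{splice}.

In the splice, blocks of $L$ alternate with blocks of $L'$, so the operation is symmetric. It preserves the order within each remaining fibre. Substitutions into different fibres of one line commute. So if lines are placed at the vertices of a finite tree, with an interlacing along each edge, the result of splicing along all edges does not depend on the order of the splices. Splicing also commutes with deleting other fibres, and a splice of periodic lines is periodic.

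\subsection{Construction of the action}
Fix $\theta\in\{1,\dots,n-1\}$. We do not assume that $\theta$ is prime to $n$.

Given a pair $(Y,V)$, the stars of $V$ cut $\cO$ into finitely many \emph{regions}. Form the tree whose vertices are the regions and the points of $V$, with one edge for each sector of each $v\in V$. That edge joins $v$ to the region in the sector which borders the star of $v$. For a region $R$, let $E_R$ consist of the edges at $R$ and the cusps of $Y$ in $R$. Representing an edge by the complement of its sector, we get a planar circular order on $E_R$.

A \emph{frame} on $(Y,V)$ consists of:
\begin{itemize}
\item for each region $R$, a periodic line $L_R$ covering the planar order on $E_R$;
\item for each $v\in V$, a copy $L_v$ of the set $\{(i,h): i\in\Z/n,\ h\in\theta i/n+\Z\}$, with its projection to the sectors of $v$ and its \emph{height} $h$, the latter taken up to an additive constant;
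\item for each edge, an interlacing of the two fibres over it.
\end{itemize}
Each $L_R$ and $L_v$ has a shift, which moves every fibre up by one step. The shift at either end of an edge acts simply transitively on the interlacings along that edge. Since the graph is a tree, any two frames on $(Y,V)$ are isomorphic, and the isomorphism is unique up to a power of the simultaneous shift $z$.

Suppose that $(Y,V)$ is closed and contained in $(Y',V')$. A frame on $(Y',V')$ \emph{restricts} to one on $(Y,V)$ as follows. Keep the smallest subtree containing the edges at points of $V$ and the regions which contain cusps of $Y$. Delete the fibres over the discarded edges and over $Y'\setminus Y$. As $(Y,V)$ is closed, a remaining vertex $v\in V'\setminus V$ has exactly two remaining sectors, and they are adjacent. Their heights differ by $\pm\theta/n$ modulo $\Z$, which is non-zero. So height makes what remains of $L_v$ a periodic line. Splice along the two edges at each such $v$. A set of two elements has only one circular order, so the resulting periodic lines cover the planar orders of the regions of $(Y,V)$. This is the restricted frame. Restriction is transitive.

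By Lemma \ref{lem: closed}, we can exhaust $(\cX,\cV)$ by closed pairs. Choose frames on them, each restricting to the previous one. We obtain compatible frames on all closed pairs. In particular, we obtain a set $L_v$ for every $v\in\cV$, and a fibre $L_x\cong\Z$ for every $x\in\cX$. This system of frames is unique up to isomorphism, and its automorphism group is $\langle z\rangle$.

Every element of $G$ therefore lifts to a symmetry of the system, and the lifts form a central extension of $G$ by $\langle z\rangle\cong\Z$. The extension splits, because $H^2(G;\Z)=H^2(M;\Z)=0$. Choose a splitting. If $x_0$ is the cusp fixed by $\Pi$, then $\Pi$ translates $L_{x_0}$ by a homomorphism $\tau:\Pi\to\Z$. Changing the splitting by a homomorphism $G\to\langle z\rangle$ lets us prescribe $\tau(\mu_M)$. It does not affect the integer
\[
e(\theta)=\tau(\lambda_M).
\]

\begin{prop}\label{prop: order}
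For every splitting, the set $\Omega=\bigsqcup_{x\in\cX}L_x$ has a $G$-invariant total order which extends the order of each $L_x$, and in which each $L_x$ is unbounded above and below.
\end{prop}

\begin{proof}
A \emph{tie-breaking} at $v$ is a total order on $L_v$ which refines height. It makes $L_v$ a line over the sectors of $v$.

The generator of the stabiliser of $v$ rotates the sectors by some $u\in\Z/n$, and $u$ is a unit because the prongs are permuted transitively. This generator changes all heights by the same amount, which is congruent to $\theta u/n$ modulo $\Z$ and so is non-zero. Hence the stabiliser permutes the level sets of the height freely, and there is a tie-breaking at $v$ which it preserves. Transport this to all of $\cV$ using $G$.

For a closed pair $(Y,V)$, splicing along all edges now orders $\bigsqcup_{x\in Y}L_x$ as a line over $Y$. These orders are compatible, since splices commute with one another and with the deletion of fibres. They define a total order on $\Omega$. It is $G$-invariant because $G$ preserves the frames and the tie-breakings.
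\end{proof}

When $\gcd(\theta,n)>1$, this order need not be invariant under $z$. It is here that we go beyond lifts of recalibrated circle actions.

\begin{proof}[Proof of Theorem \ref{thm: flow}]
Let $q=\Delta(\alpha,\lambda_M)$. By Proposition \ref{prop: euler}, the numbers $e(1),\dots,e(n-1)$ are consecutive integers. There are at least $2q$ of them, so one is a non-zero multiple of $q$. Take that $\theta$ and choose the splitting so that \eqref{eq: twist} holds. Apply Proposition \ref{prop: order}, and then Lemma \ref{lem: action} to $L_{x_0}\subset\Omega$.
\end{proof}

\section{Detection from the Alexander polynomial}\label{sec: alex}

In this section $M$ is a fibred integer homology solid torus. The fibre has genus $g\geq1$ and one boundary component. Its group $N$ is free on $a_1,b_1,\dots,a_g,b_g$, and $\lambda_M=\prod[a_i,b_i]$. We have $G=N\rtimes\langle t\rangle$, where $t=\mu_M$ acts by an automorphism $\varphi$ fixing $\lambda_M$. Write
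\[
\det(I-x\varphi_*)=\sum_{j=0}^{2g}c_jx^j,\qquad \varepsilon=\det(I-\varphi_*)=\pm1,\qquad \ell_e=\sum_{j>e}c_j .
\]
Here $c_0=1$ and $c_j=c_{2g-j}$.

\subsection{A space of representations}
Identify $\R P^1$ with $\R/\Z$ so that rotations act by translations. The universal cover of $PSL_2(\R)$ then acts on $\R$ and contains every translation $T_x$. Let $\mathcal R=\mathrm{Hom}(N,PSL_2(\R))$. Each $\rho\in\mathcal R$ has lifts $\tilde\rho$ to the universal cover, and $\tilde\rho(\lambda_M)$ does not depend on the lift. For an integer $1\leq e\leq2g-1$, put
\[
W_e=\{\rho\in\mathcal R:\tilde\rho(\lambda_M)(0)=e\}.
\]
This set is preserved by $f(\rho)=\rho\circ\varphi$.

\begin{lemma}\label{lem: lef}
The Lefschetz number of $f:W_e\to W_e$ is $\ell_e$.
\end{lemma}

\begin{proof}
Let $B$ be the stabiliser of $0$ in the universal cover of $PSL_2(\R)$. It fixes the integers. In the coordinate $y=-\cot\pi u$ on $(0,1)$, it is the group of orientation-preserving affine maps.

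Follow a point $x_0$ through a commutator $aba^{-1}b^{-1}$, setting
\[
x_1=b^{-1}x_0,\quad x_2=a^{-1}x_1,\quad x_3=bx_2,\quad x_4=ax_3.
\]
Put $u_a=x_3-x_2$ and $u_b=x_2-x_1$. Define $h_a,h_b\in B$ by $a=T_{x_1}h_aT_{-x_2}$ and $b=T_{x_0}h_bT_{-x_1}$. Given $x_0$, an arbitrary quadruple $(u_a,h_a,u_b,h_b)$ comes from exactly one pair $(a,b)$, because
\[
x_3=x_0+h_b(u_b),\quad x_2=x_3-u_a,\quad x_1=x_2-u_b,\quad x_4=x_1+h_a(u_a).
\]
Multiplying $a$ or $b$ by $T_1$ changes $u_b$ or $u_a$, respectively, by $\pm1$, and leaves the other coordinates alone. Treat the $g$ commutators in turn, starting from the point $0$. This identifies $\mathcal R$ with $(\R/\Z\times B)^{2g}$ in such a way that
\begin{equation}\label{eq: sum}
\tilde\rho(\lambda_M)(0)=\sum_s\big(h_s(u_s)-u_s\big),
\end{equation}
where $s$ runs over the generators.

Let $m_s\in[0,1)$ represent $-u_s$, and let $U=\{\sum m_s>e\}\subset(\R/\Z)^{2g}$. Let $\R$ act on $B^{2g}$ by adding the same constant to all the affine maps. Unless all $m_s$ vanish, \eqref{eq: sum} increases strictly along an orbit, from a negative limit to $\sum m_s$. Hence $W_e\cong U\times(B^{2g}/\R)$, and the second factor is contractible.

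Let $U'\supset U$ be the set of points with at least $e+1$ non-zero coordinates. The isotopy $m_s\mapsto m_s^{\sigma}$, $0<\sigma\leq1$, preserves $U'$ and maps $U$ into itself. It carries any compact subset of $U'$ into $U$ when $\sigma$ is small. So $U\to U'$ is an isomorphism on homology. Now $U'$ is the complement of the $e$-skeleton of the torus, and it deformation retracts to the dual $(2g-1-e)$-skeleton.

It follows that $H_j(W_e)\to H_j(\mathcal R)$ is an isomorphism for $j\leq2g-1-e$, and that $H_j(W_e)=0$ for larger $j$. The cohomology of $\mathcal R$ is the exterior algebra on $H^1(\mathcal R)=H_1(N)$, where $f$ acts as $\varphi_*$. The Lefschetz number is therefore
\[
\sum_{j\leq2g-1-e}(-1)^j\operatorname{tr}\Lambda^j\varphi_*=\sum_{j\leq2g-1-e}c_j=\ell_e.\qedhere
\]
\end{proof}

As $W_e$ is not compact, $f$ need not have a fixed point. The following form of Brumfiel's theorem \cite{Br} is enough.

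\begin{lemma}\label{lem: brum}
Let $f$ be a continuous self-map of a semialgebraic set $S$, with non-zero Lefschetz number. For every finite semialgebraic partition of $S$, there is a point $x$ such that $x$ and $f(x)$ lie in the same piece.
\end{lemma}

\begin{proof}
By semialgebraic triangulation \cite[\S9.2]{BCR}, we may assume that $S$ and its pieces are unions of open simplices of a finite complex. Let $C$ be the full subcomplex of the barycentric subdivision spanned by the barycentres in $S$. Discarding the other barycentric coordinates and rescaling defines a deformation retraction $\pi:S\to C$. It keeps each point in its original open simplex. Since $C$ is compact, the Lefschetz theorem gives $x\in C$ with $\pi f(x)=x$.
\end{proof}

\subsection{From coefficients to orders}

\begin{prop}\label{prop: coeff}
If $e\geq1$ and $\ell_e\neq0$, then every slope $\alpha$ for which $\Delta(\alpha,\lambda_M)$ divides $e$ is $LO$-detected.
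\end{prop}

\begin{proof}
Note that $e\le 2g-1$. For $\rho\in\mathcal R$, choose the lift with $\tilde\rho(s)(0)\in[0,1)$ for each generator $s$, and put
\[
\nu_\rho(w)=\lfloor\tilde\rho(w)(0)\rfloor+\lceil\tilde\rho(w)(0)\rceil\qquad(w\in N).
\]
The absolute value of this integer is at most twice the length of $w$. It is determined by the circular configuration of finitely many points of the $\rho$-orbit of $0\in\R/\Z$, so its level sets are semialgebraic. In particular $W_e=\{\nu_\rho(\lambda_M)=2e\}$ is semialgebraic.

Let $F\subset N$ be finite. Lemmas \ref{lem: lef} and \ref{lem: brum} give $\rho\in W_e$ with $\nu_{\rho\circ\varphi}=\nu_\rho$ on $F$. The lift $\tilde\rho\circ\varphi$ differs from the chosen lift of $\rho\circ\varphi$ by a homomorphism $\kappa:N\to\Z$, which lies in a finite set independent of $\rho$. Exhaust $N$ by such sets $F$ and pass to a pointwise limit. We get a function $\nu:N\to\Z$ and a homomorphism $\kappa$ with
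\[
\nu(\lambda_M)=2e,\qquad \nu(\varphi(w))=\nu(w)+2\kappa(w)\quad\text{for all }w\in N.
\]

The sign of $\nu_\rho(w)+2j$ is the sign of $\tilde\rho(w)(0)+j$. So the sign of $\nu(w)+2j$ defines a left-invariant total preorder on $N\times\Z$. This preorder is preserved by the automorphism $(w,j)\mapsto(\varphi(w),j-\kappa(w))$. Let $\Omega$ be the associated totally ordered set, let $o$ be the class of the identity, and let $z=(1,1)$. The orbit $\langle z\rangle o$ is order-isomorphic to $\Z$ and unbounded above and below.

Since $\varepsilon=\pm1$, there is a homomorphism $\chi:N\to\Z$ with $\chi\circ\varphi=\chi-\kappa$. Let $w\in N$ act on $\Omega$ by left multiplication by $(w,\chi(w))$. Let $t$ act by the automorphism above, followed by $z^k$, where $k$ is any integer. This is an action of $G$ which commutes with $z$, and it satisfies $to=z^ko$ and $\lambda_Mo=z^eo$. Choose $k$ as in \eqref{eq: twist} and apply Lemma \ref{lem: action}.
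\end{proof}

\begin{thm}\label{thm: alex}
Let $M$ be an integer homology solid torus which fibres with genus $g$ fibre and monodromy $\varphi$. Let $q\geq1$ and suppose that $\det(I-x\varphi_*)\equiv\pm x^h \pmod{x^q-1}$ for some $h\ge0$. Then every slope at distance $q$ from $\lambda_M$ is $LO$-detected, except possibly when $\det(I-\varphi_*)=-1$ and $q<g\leq2q$.
\end{thm}

\begin{proof}
Since $c_0=1$, we have
\[
\sum_{i\geq1}\ell_{iq}=\sum_{j\geq1}c_j\Big\lfloor\frac{j-1}{q}\Big\rfloor=1+\sum_{j\geq0}c_j\Big\lfloor\frac{j-1}{q}\Big\rfloor .
\]
Symmetry of the coefficients gives $\sum c_j(j-1)=\varepsilon(g-1)$. The fractional part $\{(j-1)/q\}$ depends only on $j$ modulo $q$, so the congruence gives $\sum c_j\{(j-1)/q\}=\varepsilon\{(h-1)/q\}$. Hence
\[
\sum_{i\geq1}\ell_{iq}=1+\varepsilon\Big(\frac{g-1}{q}-\Big\{\frac{h-1}{q}\Big\}\Big)=1+\varepsilon\Big\lfloor\frac{g-1}{q}\Big\rfloor ,
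\]
where the last equality holds because the left side is an integer. This vanishes only if $\varepsilon=-1$ and $q<g\leq2q$. Otherwise some $\ell_{iq}$ is non-zero, and Proposition \ref{prop: coeff} applies.
\end{proof}

\section{Left-orderable surgeries on satellite knots}\label{sec: sat}

\begin{thm}\label{thm: sat flow}
Let $K=P(K_0)$, where $P$ has winding number $1$. Suppose that the interior of the exterior of $P$ carries a pseudo-Anosov flow whose degeneracy locus on the boundary of the exterior of $K$ is not meridional. Then this locus is a single curve of integer slope $d$, and $K(r)$ is $LO$ for every $r\in\Q$ with $|r-d|>2$.
\end{thm}

\begin{proof}
Let $\delta$ be the locus. Filling $X$ along $\mu$ gives a solid torus. If $|\delta\cdot\mu|\geq2$, some closed filling of this solid torus would carry a pseudo-Anosov flow, and so would be aspherical. That is impossible, so $|\delta\cdot\mu|=1$ and $\delta=\pm(d\mu+\lambda)$.

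Let $r=p/q$ with $|r-d|>2$, and put $n=|p-dq|>2q$. The flow extends over the interior of $P(r)$. The core of the filling has $n$ prongs, and they are permuted transitively because $\delta$ is connected. By Lemma \ref{lem: sat}(1) and Theorem \ref{thm: flow}, $\mu_0$ is $LO$-detected in $P(r)$. Now apply Lemma \ref{lem: sat}(3).
\end{proof}

\begin{thm}\label{thm: main}
Let $K$ be a fibred satellite knot with a pattern of winding number $1$, and suppose that its monodromy has fractional Dehn twist coefficient $c\neq0$. Then $K(r)$ is $LO$ for every $r\in\Q$ with $|r-1/c|>2$.
\end{thm}

\begin{proof}
The knot $K$ is not a cable \cite[\S2.3]{BGH2}. If the JSJ graph of its exterior is not an interval with the boundary piece at one end, then all rational surgeries on $K$ are $LO$ \cite[\S3.3]{BGH2}.

Otherwise, the JSJ piece $X$ which contains the boundary is hyperbolic with two boundary tori. It is the exterior of a pattern. Every essential torus can be isotoped into the corresponding companion exterior, so the winding number of this pattern divides $1$.

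The fibration restricts to a fibration of $X$ with pseudo-Anosov monodromy. If $a\mu+b\lambda$ is the degeneracy locus of its suspension flow, then $c=b/a$ \cite[\S2.3]{BGH3}. So the locus is not meridional, and Theorem \ref{thm: sat flow} applies with $d=1/c$.
\end{proof}

\begin{thm}\label{thm: sat fibred}
Let $K=P(K_0)$, where $P$ has winding number $1$. Suppose that $P(p/q)$ fibres, with genus $g$ fibre and monodromy $\varphi$. Then $K(p/q)$ is $LO$, except possibly when $\det(I-\varphi_*)=-1$ and $q<g\leq2q$.
\end{thm}

\begin{proof}
Combine Lemma \ref{lem: sat} and Theorem \ref{thm: alex}.
\end{proof}

\appendix
\section{The Euler numbers of the frames}

We keep the notation of Section \ref{sec: flow}.

\begin{prop}\label{prop: euler}
We have $e(\theta)=e(1)\pm(\theta-1)$, with a sign independent of $\theta$.
\end{prop}

\begin{proof}
We first express $e(\theta)$ as a sum over triangles. Choose a $z$-invariant tie-breaking at each $v\in\cV$, without asking for $G$-invariance. Splicing then produces periodic lines, and hence a circular order $o$ on $\cX$. We regard $o$ as an alternating function on triples with values in $\{0,\pm1\}$.

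Let $\tilde x\in L_x$ and $\tilde y\in L_y$. If $x\neq y$, put $A(\tilde x,\tilde y)=k+\frac12$ when $z^k\tilde x<\tilde y<z^{k+1}\tilde x$. Put $A(\tilde x,z^k\tilde x)=k$. Then $A$ is antisymmetric, and
\begin{equation}\label{eq: cob}
A(\tilde x,\tilde y)+A(\tilde y,\tilde w)+A(\tilde w,\tilde x)=\tfrac12\,o(x,y,w).
\end{equation}
By Lemma \ref{lem: closed}, each value of $A$ or $o$ depends on the tie-breakings at only finitely many points. There are finitely many $z$-invariant tie-breakings at each point. Averaging over them gives $G$-invariant functions $A_\theta$ and $o_\theta$, which still satisfy \eqref{eq: cob}. For $\theta=1$ there are no ties, and $o_1$ is the planar order.

Let $\Sigma\subset M$ be a connected oriented surface with boundary $\lambda_M$, and take an ideal triangulation of its interior. A lift of a triangle $T$ to $\widetilde M$ has three cusps as vertices, so $o_\theta(T)$ is defined. Label each corner by an element of the fibre over its cusp, using $G$ to pass between lifts. Going once round the puncture, we can make the labels agree across every end of an edge except one. There they differ by the action of $\lambda_M^{\pm1}$, that is, by $z^{\pm e(\theta)}$. Summing \eqref{eq: cob} gives
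\begin{equation}\label{eq: gb}
\pm e(\theta)=\tfrac12\sum_To_\theta(T),
\end{equation}
with a sign independent of $\theta$.

Next we compare $o_\theta$ with $o_1$. Suppose that the vertices of a lifted triangle $T$ lie in the sectors $i,j,k$ of $v$. Let $\omega^v_\theta(T)\in\{0,\pm1\}$ be the orientation of the triple $(\theta i/n,\theta j/n,\theta k/n)$ in $\R/\Z$. At most one $v$ has the three vertices in distinct sectors. If there is such a $v$, then $o_\theta(T)=\omega_\theta^v(T)$, since tied positions average to zero. If there is none, then $o_\theta(T)=o_1(T)$. In both cases,
\begin{equation}\label{eq: diff}
o_\theta(T)-o_1(T)=\sum_{v\in\cV}\big(\omega^v_\theta(T)-\omega^v_1(T)\big).
\end{equation}

Represent the lifted edges equivariantly by polygonal paths in $\cO$. For such a path $\sigma$, let $I_v(\sigma)$ be the algebraic number of prongs of $v$ which it crosses anticlockwise. If $\sigma_1,\sigma_2,\sigma_3$ are the sides of $T$, then $\sum_iI_v(\sigma_i)=n\,w_v(T)$, where $w_v(T)$ is the winding number of $\partial T$ about $v$.

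Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. Checking positive, negative and degenerate triples gives
\[
\tfrac12\,\omega^v_\theta(T)=-\sum_{i=1}^3\saw{\theta I_v(\sigma_i)/n}.
\]
Put $b(I)=\saw{\theta I/n}-\saw{I/n}-(\theta-1)I/n$. Then
\[
\tfrac12\big(\omega^v_\theta(T)-\omega^v_1(T)\big)=-(\theta-1)\,w_v(T)-\sum_{i=1}^3b\big(I_v(\sigma_i)\big).
\]
The function $b$ is odd, and it vanishes at $0$ and $\pm1$ because $0<\theta<n$. By Lemma \ref{lem: finite}, $\sum_vb(I_v(\sigma))$ is therefore a finite sum. It is $G$-invariant and changes sign when $\sigma$ is reversed. So these terms cancel when we sum over the triangles, and \eqref{eq: gb} and \eqref{eq: diff} give
\[
e(\theta)-e(1)=\pm(\theta-1)\sum_T\sum_vw_v(T).
\]

Finally, the polygonal paths lift to proper arcs in $\widetilde M$ which miss the lifts of $\gamma$. Since $\widetilde M$ and its boundary components are contractible, $(\Sigma,\partial\Sigma)$ can be homotoped to have the images of these arcs as its edges. The double sum is then the intersection number of $\Sigma$ with $\gamma$. It equals $\pm1$, because $\gamma$ generates $H_1(M)$.
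\end{proof}

\end{document}
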